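\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Poincar\'e 3/2 by a square root]{Poincar\'e inequality 3/2 by taking a square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ivanisvili--Volberg inequality
\begin{align*}
\Re\,\E\,(f+i\,|\nabla f|)^{3/2}\leq \Re\,(\E f)^{3/2},
\qquad f:\{-1,1\}^{n}\to\mathbb{R}.
\end{align*}
It takes a complex square root, two telescoping sums and the
Cauchy--Schwarz inequality. No two-point inequality or minimax theorem
is needed.
\end{abstract}
\maketitle

\section{The inequality 3/2}

Let $\E$ be the average over the cube $\{-1,1\}^{n}$. For a real function
$f$ on the cube put
\begin{align*}
\nabla_{k}f=\frac{f|_{x_{k}=1}-f|_{x_{k}=-1}}{2},
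\qquad \nabla f=(\nabla_{1}f,\ldots,\nabla_{n}f).
\end{align*}
Thus $\nabla_{k}f$ is the average of $x_{k}f$ over the variable $x_{k}$.
Lengths and dot products of vectors are Euclidean, and complex powers are
computed with $\arg z\in(-\pi,\pi]$.

\begin{theorem}[Ivanisvili--Volberg \cite{IV}]\label{thm}
Every function $f:\{-1,1\}^{n}\to\mathbb{R}$, $n\geq1$, satisfies
\begin{align}\label{main}
\Re\,\E\,(f+i\,|\nabla f|)^{3/2}\leq \Re\,(\E f)^{3/2}.
\end{align}
\end{theorem}

The proofs in \cite{IV} and \cite{INV} follow the martingale generated by
$f$. We follow instead the one generated by
$\Re\,(f+i\,|\nabla f|)^{1/2}$. The ingredients shared with \cite{INV}
are listed in Section~\ref{seclemma}.

\section{Proof of the theorem}

All that we need to know about the cube is a pair of identities.

\begin{lemma}\label{lem}
Let $u:\{-1,1\}^{n}\to\mathbb{R}$ have mean $m$. There is
$h:\{-1,1\}^{n}\to\mathbb{R}^{n}$ such that
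\begin{align}
\E\,(uf-h\cdot\nabla f)&=m\,\E f
\quad\text{for every } f:\{-1,1\}^{n}\to\mathbb{R},\label{cov}\\
\E\,(u^{3}-3u|h|^{2})&=m^{3}.\label{cubic}
\end{align}
\end{lemma}

We deduce the theorem first. The function $f+i\,|\nabla f|$ takes values in
the closed upper half-plane, so its square root is $u+iv$, where
\begin{align*}
u,v\geq0,\qquad f=u^{2}-v^{2},\qquad |\nabla f|=2uv.
\end{align*}
Take $m\geq 0$ and $h$ from Lemma~\ref{lem} for this $u$. By
Cauchy--Schwarz,
\begin{align}\label{cs}
h\cdot\nabla f\leq 2uv|h|\leq uv^{2}+u|h|^{2}.
\end{align}
Since $2\,\Re\,(u+iv)^{3}=2u^{3}-6uv^{2}=3uf-u^{3}-3uv^{2}$, this gives
\begin{align}\label{point}
2\,\Re\,(f+i\,|\nabla f|)^{3/2}
\leq 3\,(uf-h\cdot\nabla f)-(u^{3}-3u|h|^{2}).
\end{align}
By the lemma, the right-hand side has mean $3m\,\E f-m^{3}$. With
$s=\sqrt{\max\{\E f,0\}}$, this mean is at most
\begin{align}\label{young}
3ms^{2}-m^{3}=2s^{3}-(m-s)^{2}(m+2s)\leq 2s^{3}.
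\end{align}
As $s^{3}=\Re\,(\E f)^{3/2}$ for either sign of $\E f$, the theorem is
proved. \qed

\section{Proof of Lemma~\ref{lem}}\label{seclemma}

Both identities are known. The first is the covariance form of the discrete
Clark formula (see the survey \cite{Pr}), and the second is the integrated
form of an identity in \cite[Section~3.4]{INV}. Here is the verification.

\begin{proof}
Let $u_{k}$ be the average of $u$ over $x_{k+1},\ldots,x_{n}$, so that
$u_{0}=m$ and $u_{n}=u$. Put $h_{k}=\nabla_{k}u_{k}$ and
$h=(h_{1},\ldots,h_{n})$. Then
\begin{align*}
u_{k}=u_{k-1}+x_{k}h_{k},
\end{align*}
and $u_{k-1}$, $h_{k}$ depend only on $x_{1},\ldots,x_{k-1}$. Averaging
first over $x_{k}$, we find
\begin{align*}
\E\,u_{k}f-\E\,u_{k-1}f&=\E\,h_{k}x_{k}f=\E\,h_{k}\nabla_{k}f,\\
\E\,u_{k}^{3}-\E\,u_{k-1}^{3}&=3\,\E\,u_{k-1}h_{k}^{2}=3\,\E\,uh_{k}^{2}.
\end{align*}
The last equality holds because $u_{k-1}$ is the average of $u$ over
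variables on which $h_{k}$ does not depend. Summing over $k=1,\ldots,n$
gives (\ref{cov}) and (\ref{cubic}).
\end{proof}

Let us compare this with the earlier proofs. Both reduce (\ref{main}) to the
two-point inequality
\begin{align}\label{two}
M\bigl(x+a,\sqrt{a^{2}+(y+b)^{2}}\bigr)
+M\bigl(x-a,\sqrt{a^{2}+(y-b)^{2}}\bigr)\leq 2M(x,y)
\end{align}
for $M(x,y)=\Re\,(x+iy)^{3/2}$, which is then extended to vectors $y,b$ and
iterated over the coordinates. In \cite{IV}, inequality (\ref{two}) is
verified with computer assistance, through a discriminant and Sturm
sequences.

The simplest earlier proof we know, and the closest to ours, is due to
Ivanisvili, Nazarov and Volberg \cite[Sections~2.2 and~3.4]{INV}; see also
\cite{INV0}. They use the representation
\begin{align*}
M(x,y)=\min_{q\leq0}\,\sup_{p\geq0}
\Bigl(px+qy-\frac{4}{27}(p^{3}-3pq^{2})\Bigr),\qquad y\geq 0,
\end{align*}
obtain saddle points from a minimax theorem for noncompact sets, and compare
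the saddle points belonging to the three terms of (\ref{two}). We owe to
their work the cubic $p^{3}-3pq^{2}$, its martingale property, and the idea
of pairing the gradient with a square function (here $|h|$) by
Cauchy--Schwarz. Up to normalization, $(u,v)$ is their saddle point.
Martingale differences were used for gradient estimates on the cube still
earlier by Naor and Schechtman \cite{NS}.

Our contribution is to apply the two identities directly to the explicit
function $u$, by means of the pointwise bound (\ref{point}). This removes the
variational formula, the minimax theorem and the comparison of saddle points,
as well as (\ref{two}), its vector version and its iteration. The only steps
performed coordinate by coordinate are equalities.

\section{Applications}

Nothing in this section is needed for Theorem~\ref{thm}.

\subsection*{Beckner's inequality}
It was observed in \cite{IV} that (\ref{main}) sharpens the cube version of
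Beckner's inequality \cite{Be} with exponent $3/2$,
\begin{align*}
\E f^{3/2}-(\E f)^{3/2}\leq\frac{3}{8}\,\E\,f^{-1/2}|\nabla f|^{2},
\qquad f>0.
\end{align*}
In our variables this comparison is a factorization. If $t=\sqrt{f}$, then
$v^{2}=u^{2}-t^{2}$, so $u\geq t$ and
\begin{align*}
\Re\,(f+i\,|\nabla f|)^{3/2}-f^{3/2}+\frac{3|\nabla f|^{2}}{8\sqrt{f}}
=\frac{(u-t)^{2}(3u^{2}+2ut-2t^{2})}{2t}\geq0.
\end{align*}

\subsection*{The case of equality}
\emph{Equality holds in (\ref{main}) exactly when $f$ is constant.}
Constants clearly give equality. Conversely, equality in (\ref{main}) forces
both inequalities in (\ref{cs}) to be equalities at every point. Hence
\begin{align*}
|\nabla f-2uh|^{2}=4u\,(uv^{2}+u|h|^{2}-h\cdot\nabla f)=0,
\end{align*}
that is, $\nabla f=2uh$. Since $\nabla_{k}f$ does not depend on $x_{k}$,
\begin{align*}
0=\E\,x_{k}\nabla_{k}f=2\,\E\,x_{k}h_{k}u=2\,\E\,x_{k}h_{k}u_{k}
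=2\,\E\,h_{k}^{2}
\end{align*}
for each $k$. Therefore $h=0$, and so $\nabla f=0$.

\subsection*{The two-point inequality}
The same computation also recovers (\ref{two}) for all real $x,y,a,b$.
Indeed, (\ref{point}) remains valid when $f$ is any real number, $\nabla f$
and $h$ are any two vectors of the same dimension, and
$u=\Re\,(f+i\,|\nabla f|)^{1/2}$. Changing the signs of $y$ and $b$ if
necessary, assume $y\geq0$, and write $x+iy=(s+ir)^{2}$ with $s,r\geq0$. Use
$x\pm a$ in place of $f$ and $(a,y\pm b)$ in place of $\nabla f$. Write the
two resulting values of $u$ as $m\pm d$, and take $h=(d,r)$ in both cases.
Averaging the two instances of (\ref{point}), we bound the left-hand side of
(\ref{two}) by
\begin{align*}
3(mx-ry)-(m^{3}-3mr^{2})=3ms^{2}-m^{3}-6sr^{2}.
\end{align*}
By (\ref{young}) this is at most $2s^{3}-6sr^{2}=2M(x,y)$.

\end{document}
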